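\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Capa}{\operatorname{Cap}}

\newtheorem{stat}{Statement}[section]
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\newtheorem{example}[stat]{Example}
\numberwithin{equation}{section}

\title{Hitting probabilities and the critical dimension for systems of stochastic heat equations with degenerate noise}
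\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a system of $d$ stochastic heat equations on the line with an invertible diffusion matrix $\sigma$, the critical dimension for hitting points is $6$. We determine which points are hit when $\sigma$ is allowed to be singular. We assume that the columns of $\sigma$ and their derivatives along one another span $\R^d$. This holds for generic square matrices $\sigma$ when $d\ge2$, and it permits fewer noises than equations. We prove that a point $y$ is hit with positive probability if and only if $2d-\rank\sigma(y)<6$; in particular, points are polar in every critical case. For compact sets on which the rank is constant, we bound hitting probabilities above and below by the Hausdorff measures and capacities of an anisotropic gauge. The critical cases rest on a lower bound for densities at small times and on an estimate, valid simultaneously at all visits to $y$, for the solution averaged over dyadic scales.
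\end{abstract}

\section{Introduction}

Let $d,m\ge1$, let $\dot W=(\dot W^1,\dots,\dot W^m)$ be a vector of independent space-time white noises, and let $\sigma$ be a function on $\R^d$ whose values are $d\times m$ matrices, with columns $\sigma_1,\dots,\sigma_m$. We consider the $\R^d$-valued solution of
\begin{equation}\label{she}
 \frac{\partial}{\partial t}u(t,x)=\frac12\frac{\partial^2}{\partial x^2}u(t,x)+\sigma(u(t,x))\,\dot W(t,x),\qquad t>0,\ x\in\R .
\end{equation}
Throughout, $I\subset(0,\infty)$ and $J\subset\R$ are compact intervals of positive length. The \emph{hitting probability} of a compact set $A\subset\R^d$ is $\P\{u(I\times J)\cap A\ne\emptyset\}$, and $A$ is \emph{polar} if this vanishes for all $I$ and $J$. The two basic problems are to identify the polar points, and to estimate hitting probabilities through the geometry of $A$.

For additive noise, the answers are due to Mueller and Tribe \cite{MT} and to Dalang, Khoshnevisan and E.~Nualart \cite{DKN07}. Here $\Capa_\beta$ is Bessel-Riesz capacity and $\mathscr H_\beta$ is Hausdorff measure.

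\begin{theorem}
Let $m=d$ and let $\sigma$ be the identity matrix. Then points are polar if and only if $d\ge6$. For compact subsets $A$ of a fixed bounded set,
\[
 c^{-1}\Capa_{d-6}(A)\le\P\{u(I\times J)\cap A\ne\emptyset\}\le c\,\mathscr H_{d-6}(A).
\]
\end{theorem}

The number $6$ is the dimension of $I\times J$ in the metric $|t-s|^{1/4}+|x-y|^{1/2}$. The next statement collects the nonlinear results of Dalang, Khoshnevisan and E.~Nualart \cite{DKN09}, of Dalang and Pu \cite{DP}, and of Dalang, D.~Nualart and Pu \cite{DNP}.

\begin{theorem}\label{t:known}
Let $m=d$, let $\sigma$ be bounded with bounded derivatives of all orders and uniformly elliptic, and let $u(0,\cdot)=0$. For $\eta>0$ and compact subsets $A$ of a fixed bounded set,
\[
 c^{-1}\Capa_{d-6}(A)\le\P\{u(I\times J)\cap A\ne\emptyset\}\le c\,\mathscr H_{d-6-\eta}(A).
\]
If the components of $u$ are independent copies of the solution of one scalar equation, then one can take $\eta=0$.
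\end{theorem}

The last assertion is the main result of \cite{DNP}, which is our starting point. These bounds leave the case $d=6$ undecided. Dalang, Mueller and Xiao \cite{DMX21} proved that almost every point is then polar, and polarity of every point for uniformly elliptic $\sigma$ is stated in a preprint of Lee and Xiao \cite{LX}, which we do not use. Critical dimensions for Gaussian fields are treated in \cite{DMX17,HLX}.

Apart from the almost-everywhere statement of \cite{DMX21}, these results on \eqref{she} need $\sigma$ to be invertible. This excludes every system with $m<d$. It also excludes every square system for which $\det\sigma$ changes sign, a property that is stable under perturbation. For diffusion processes there is a potential theory beyond the elliptic case \cite{CL}, built on the geometry of \cite{RS,NSW}. We know of no counterpart for \eqref{she}.

The purpose of this paper is to provide one. Under the spanning condition (H) of Section \ref{s:main}, we show that
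\[
 \text{a point $y$ is polar if and only if}\quad 2d-\rank\sigma(y)\ge6 .
\]
For instance, for a generic system of five equations with five noises, the polar points are exactly those at which $\det\sigma$ vanishes.

Here is the heuristic reason. On a rectangle of sides $\delta^4$ and $\delta^2$ where $u$ is close to $y$, the solution oscillates by about $\delta$ along the range of $\sigma(y)$ and by about $\delta^2$ across it. Each missing direction therefore counts twice. The factor $\delta^2$ comes from the principle, also central to \cite{DNP}, that increments of $u$ are close to $\sigma(u)$ times those of the linear equation. In the missing directions it is the error in this approximation that governs hitting.

The critical cases have an additional difficulty. The transverse part of $u$ has an approximate spatial slope at scale $2^{-k}$, which behaves like a random walk in $k$. The resulting loss is a power of $k$, whereas the covering method of \cite{DMX17,DMX21} gains only a power of $\log k$. We instead restart the equation at the first visit to $y$, as one does for Markov processes \cite{Kho}. We show that at \emph{every} visit, a fixed proportion of the scales $2^{-k}$ contribute at least $c/k$ to the expected occupation density at $y$. The harmonic series diverges and the density of $u$ is bounded, so there are no visits.

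\section{Main results}\label{s:main}

We assume that $\sigma$ is bounded, with bounded derivatives of all orders, and that the initial condition $u_0$ is bounded and continuous. Set
\[
 V_{jk}(y)=\nabla\sigma_k(y)\,\sigma_j(y),\qquad 1\le j,k\le m,
\]
where $\nabla\sigma_k$ is the Jacobian matrix. Our standing hypothesis is
\begin{itemize}
\item[(H)] for every $y\in\R^d$, the vectors $\sigma_k(y)$ and $V_{jk}(y)$, $1\le j,k\le m$, span $\R^d$.
\end{itemize}
Since $[\sigma_j,\sigma_k]=V_{jk}-V_{kj}$, this is weaker than H\"ormander's condition with brackets of length two. Such derivatives were used in place of brackets by Nualart and Sanz \cite{NS} for hyperbolic equations in the plane. Some condition of this kind is needed: if $\sigma$ is constant and singular, then $u$ can remain in a hyperplane. Define
\[
 Q(y)=2d-\rank\sigma(y).
\]

\begin{theorem}\label{t:points}
Assume {\rm(H)}. For every $y\in\R^d$, every $u_0$ and all $I$ and $J$,
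\[
 \P\{y\in u(I\times J)\}>0\qquad\text{if and only if}\qquad Q(y)<6 .
\]
\end{theorem}

To treat general sets, let $\Pi_y$ be the orthogonal projection onto the range of $\sigma(y)$, let $\Pi_y^\perp=\mathrm{Id}-\Pi_y$, and put
\[
 \rho(y,y')=\max\big(|\Pi_y(y'-y)|,\,|\Pi_y^\perp(y'-y)|^{1/2}\big),\qquad B(y,\delta)=\{y':\rho(y,y')\le\delta\}.
\]
The volume of $B(y,\delta)$ is a constant times $\delta^{Q(y)}$. For $\beta>0$ and nonempty compact $A$, let
\begin{align*}
 \mathscr H^\rho_\beta(A)&=\lim_{\gamma\downarrow0}\,\inf\Big\{\sum_i\delta_i^\beta:\ A\subset\bigcup_iB(y_i,\delta_i),\ y_i\in A,\ \delta_i\le\gamma\Big\},\\
 \Capa^\rho_\beta(A)&=\Big[\inf_\mu\iint\rho(y,y')^{-\beta}\mu(\d y)\mu(\d y')\Big]^{-1},
\end{align*}
where $\mu$ ranges over probability measures on $A$. For $\beta<0$, set $\mathscr H^\rho_\beta(A)=\infty$ and $\Capa^\rho_\beta(A)=1$.

\begin{theorem}\label{t:sets}
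Assume {\rm(H)}. Let $K\subset\R^d$ be a compact set on which $Q(\cdot)$ has a constant value $Q$, and let $\eta\in(0,1)$. There is $c=c(\sigma,u_0,I,J,K,\eta)$ such that for all nonempty compact $A\subset K$,
\[
 c^{-1}\Capa^\rho_{Q-6+\eta}(A)\le\P\{u(I\times J)\cap A\ne\emptyset\}\le c\,\mathscr H^\rho_{Q-6-\eta}(A).
\]
\end{theorem}

This theorem is proved in Section \ref{s:sets}.

\begin{example}
(a) \emph{Square systems.} Let $m=d\ge2$. Among $1$-jets of $\sigma$, those of corank $l$, $1\le l<d$, that violate (H) have codimension $l^2+d(d-l)-l+1>d$, and those of rank $0$ have codimension $d^2>d$. By Thom's transversality theorem, (H) holds for generic $\sigma$. For such $\sigma$, no point is polar if $d\le3$ and all points are polar if $d\ge6$. The polar points form the set $\{\rank\sigma\le2\}$ if $d=4$, and the set $\{\det\sigma=0\}$ if $d=5$.

(b) \emph{Fewer noises than equations.} Let $u^1,\dots,u^m$ solve the linear equations driven by $\dot W^1,\dots,\dot W^m$. Drive each further component by $\arctan(u^j)\dot W^k$, using distinct pairs $(j,k)\in\{1,\dots,m\}^2$. Then (H) holds and $Q\equiv2d-m$. Points are hit when $(d,m)$ is $(2,1)$, $(3,2)$ or $(4,3)$, and are polar in the critical cases $(4,2)$ and $(5,4)$. When $(d,m)=(5,3)$, a compact set of Hausdorff dimension $3/4$ is polar if it lies on an integral curve of $\sigma_1$, and is not polar if it lies on the fifth coordinate axis.
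\end{example}

\noindent{\em A bound on Fourier transforms}
\medskip

We write $z=(t,x)$ and $\zeta$ for space-time points, and $G(t,x)=(2\pi t)^{-1/2}\e^{-x^2/(2t)}1_{\{t>0\}}$. To restart the equation, we also allow continuous initial conditions $w$ of at most linear growth, and then use the notation $\P_w$, $\E_w$. The mild form of \eqref{she} (see \cite{Wal,DSS}) is $u=\bar w+U$, where
\[
 \bar w(t,x)=\int_\R G(t,x-x')w(x')\,\d x',\qquad U(z)=\int G(z-\zeta)\sigma(u(\zeta))\,W(\d\zeta).
\]
We denote by $D$ the Malliavin derivative \cite{Nua}, and by $D_S$ its restriction to the noise in a space-time set $S$. For Hilbert-valued $X$, $|X|$ is the Hilbert norm and $\|X\|_p$ is the $L^p(\Omega)$-norm of $|X|$. Fix a smooth $\chi:\R^d\to[0,1]$ with $\chi(a)=1$ for $|a|\le2$ and $\chi(a)=0$ for $|a|\ge3$, and set
\[
 \Lambda_{y,\delta}=\delta\,\Pi_y+\delta^2\,\Pi_y^\perp .
\]
Given $z=(t,x)$ and $0<\ep\le t$, we shall use the condition
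\begin{equation}\label{hyp}
 |\bar w(t',x')-\bar w(t-\ep,x)|\le M\ep^{1/4}\e^{|x'-x|/\sqrt\ep}\qquad\text{for } t'\in[t-\ep,t],\ x'\in\R .
\end{equation}

\begin{proposition}\label{p:fourier}
Let $K$ be as in Theorem \ref{t:sets} and let $M,N\ge1$. There are $q\in\mathbb N$ and $C<\infty$ with the following property. For $y\in K$, $\delta\in(0,1]$, $\xi\in\R^d$ and $z=(t,x)$, set
\[
 \Gamma=|\Lambda_{y,\delta}\,\xi|^{1/20},\qquad\ep=\delta^4\Gamma^{-12},\qquad S=(t-\ep,t]\times[x-\sqrt\ep,x+\sqrt\ep].
\]
If $\Gamma\ge2$, $\ep\le t$ and \eqref{hyp} holds, then for all complex-valued $\Phi\in\bD^\infty$,
\[
 \Big|\E_w\Big[\Phi\,\chi\Big(\frac{u(z)-y}{\delta}\Big)\e^{\ii\xi\cdot u(z)}\Big]\Big|\le C\,\Gamma^{-N}\sum_{j=0}^q\Gamma^{-j}\|D_S^j\Phi\|_q .
\]
\end{proposition}

The proof is in Section \ref{s:fourier}. The function $\bar u_0$ is Lipschitz away from $t=0$, so \eqref{hyp} holds for $w=u_0$, $t\in I$ and small $\ep$. Take $K=\{y\}$, $\delta=1$ and $\Phi=1$. By Fourier inversion, $u(z)$ has a smooth density $p_z$, and $p_z$ and $\nabla p_z$ are bounded on compact sets, uniformly in $z\in I\times J$.
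\medskip

\noindent{\em Lower bounds on densities}

\begin{proposition}\label{p:lower}
Let $y\in\R^d$.

(a) For every $M$ there are $c,\delta_0>0$ such that the following holds. If $\delta\le\delta_0$,
\begin{equation}\label{good}
 \int_\R\e^{-|x|}\,|w(\delta^2x)-y|^2\,\d x\le M\delta^2\qquad\text{and}\qquad|\Pi_y^\perp(\bar w(\delta^4,0)-y)|\le M\delta^2,
\end{equation}
then $\liminf_{\gamma\downarrow0}\gamma^{-d}\,\P_w\{|u(\delta^4,0)-y|\le\gamma\}\ge c\,\delta^{-Q(y)}$.

(b) $p_z(y)>0$ for all $z\in(0,\infty)\times\R$.
\end{proposition}

This is proved in Section \ref{s:lower}.
\medskip

\noindent{\em The solution near a visit to $y$}
\medskip

Let $\ell_k=2^{-k}$ and $R_{n,k}=[\ell_k^2/4,\ell_k^2]\times[0,\ell_k/n]$. The factor $1/n$ in the width compensates for the slope mentioned in the introduction. For $z=(t,x)$, put $w_z(x')=u(t,x+x')-u(z)$ and
\[
 \alpha_k(z)=\frac1{\ell_k^2}\int_\R\e^{-|x'|/\ell_k}|w_z(x')|^2\,\d x',\qquad
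 \beta_{n,k}(z)=\frac1{\ell_k|R_{n,k}|}\int_{R_{n,k}}|\Pi_y^\perp\bar w_z(\zeta)|\,\d\zeta .
\]

\begin{proposition}\label{p:scales}
Let $y\in\R^d$. There is a constant $M$ such that almost surely, for all large $n$ and all $z\in I\times J$ with $u(z)=y$,
\[
 \sum_{k=n+1}^{2n}\big(\alpha_k(z)+\beta_{n,k}(z)\big)\le Mn .
\]
\end{proposition}

The proof is in Section \ref{s:scales}.
\medskip

\noindent{\em Proving Theorem \ref{t:points}}
\medskip

If $Q(y)<6$, apply Theorem \ref{t:sets} with $K=A=\{y\}$ and $\eta=1/2$.

Suppose that $Q(y)\ge6$. Let $T$ be the first $t\in I$ such that $u(t,x)=y$ for some $x\in J$, with $T=\infty$ if there is none. On $\{T<\infty\}$, let $X$ be the smallest such $x$ and let $w=u(T,X+\cdot)$. This function has at most linear growth by \eqref{kolm} below. The noise after the stopping time $T$ is a white noise independent of $\FF_T$, so by uniqueness $u(T+\cdot,X+\cdot)$ has conditional law $\P_w$. Define
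\[
 g_w(\zeta)=\liminf_{\gamma\downarrow0}\gamma^{-d}\,\P_w\{|u(\zeta)-y|\le\gamma\}.
\]
By Fatou's lemma and the bound on $p_z$,
\begin{equation}\label{green}
 \E\Big[1_{\{T<\infty\}}\int_{(0,1]^2}g_w(\zeta)\,\d\zeta\Big]\le\liminf_{\gamma\downarrow0}\gamma^{-d}\int_{(I\times J)+[0,1]^2}\P\{|u(z)-y|\le\gamma\}\,\d z<\infty .
\end{equation}

Now apply Proposition \ref{p:scales} at $z=(T,X)$, where $w_z=w-y$. For large $n$, at least $n/2$ of the indices $k\in(n,2n]$ satisfy $\alpha_k+\beta_{n,k}\le2M$. For such $k$, we have $|\Pi_y^\perp(\bar w(\zeta)-y)|\le4M\ell_k$ on at least half of $R_{n,k}$. Let $\zeta=(t',x')$ be such a point and set $\delta=(t')^{1/4}$. Since $\ell_k/2\le\delta^2\le\ell_k$ and $|x'|\le\ell_k$, the function $w(x'+\cdot)$ satisfies \eqref{good} with $8\e M$ in place of $M$. Proposition \ref{p:lower}(a) gives $g_w(\zeta)\ge c\,\ell_k^{-3}$. As $|R_{n,k}|=3\ell_k^3/(4n)$,
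\[
 \sum_{k=n+1}^{2n}\int_{R_{n,k}}g_w(\zeta)\,\d\zeta\ge\frac n2\cdot\frac{3c}{8n}=\frac{3c}{16}.
\]
Rectangles with different $k$ have disjoint interiors. Summing over the values of $n$ that are powers of $2$, we find that $\int g_w=\infty$ a.s.\ on $\{T<\infty\}$. By \eqref{green}, $\P\{T<\infty\}=0$. \qed

\begin{remark}
Two questions are left open. H\"ormander-type hypotheses involving higher derivatives of $\sigma$ are not treated; they would be needed for a single noise when $d\ge3$. Also, the loss $\eta$ remains in Theorem \ref{t:sets}, so for invertible $\sigma$ the bounds of Theorem \ref{t:known} are finer. For singular $\sigma$ we expect logarithmic corrections at $\eta=0$, but we do not prove this.
\end{remark}

We end the section with notation and standard estimates. The letters $c,C$ denote positive constants that may vary. Let $\|z\|=\max(|t|^{1/2},|x|)$; a ball of radius $\varrho$ for $\|\cdot\|$ has measure $4\varrho^3$. For $\zeta\ne0$,
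\begin{equation}\label{G1}
 G(\zeta)\le C\|\zeta\|^{-1},\qquad|\partial_xG(\zeta)|\le C\|\zeta\|^{-2},\qquad|\partial_tG(\zeta)|\le C\|\zeta\|^{-3}.
\end{equation}
Hence, if $\|z-z'\|\le\ell$ and $\varrho>0$, the function $H(\zeta)=G(z-\zeta)-G(z'-\zeta)$ satisfies
\begin{equation}\label{G2}
 \int_{\|\zeta-z\|\le\varrho}H^2\le C\min(\varrho,\ell),\qquad\int_{\|\zeta-z\|>\varrho}H^2\le C\min(\ell^2/\varrho,\ell).
\end{equation}
Because $\sigma$ is bounded, Burkholder's inequality gives, for every initial condition,
\begin{equation}\label{incr}
 \|U(z)-U(z')\|_p\le C_p\|z-z'\|^{1/2}.
\end{equation}
Apply Kolmogorov's theorem on each set $I\times[i,i+1]$ and sum over $i$. This yields a random variable $Z$ with all moments such that, for $z,z'\in I\times\R$ with $\|z-z'\|\le1$,
\begin{equation}\label{kolm}
 |u(z)|\le Z(1+|x|),\qquad|u(z)-u(z')|\le Z(1+|x|)\|z-z'\|^{1/4}.
\end{equation}

\section{Proving Proposition \ref{p:fourier}}\label{s:fourier}

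We give the argument first, and then prove the lemma on Malliavin derivatives that it uses.

\subsection{The main arguments}

We may assume that $\Gamma$ exceeds any given constant. In this section, an event is \emph{negligible} if its probability is $O(\Gamma^{-n})$ for every $n$. Write $s=t-\ep$, $F=\xi\cdot u(z)$, $y_s=u(s,x)$ and
\[
 a_1=|\sigma(y_s)^{\mathrm T}\xi|,\qquad c_{jk}=\xi\cdot V_{jk}(y_s),\qquad a_2=\Big(\sum_{j,k}c_{jk}^2\Big)^{1/2}.
\]

\noindent{\it Step 1:} We claim that outside a negligible event,
\begin{equation}\label{twolower}
 |D_SF|\ge c\,\ep^{1/4}a_1-\Gamma\ep^{1/2}|\xi|\qquad\text{and}\qquad|D_SF|\ge\Gamma^{-1}\ep^{1/2}a_2-\Gamma\ep^{3/4}|\xi| .
\end{equation}
The first inequality follows from \eqref{first} below and Markov's inequality, because the norm of $G(z-\cdot)$ in $L^2(S)$ is $c\,\ep^{1/4}$.

For the second, let $S_1=(s,s+\ep/4]\times\R$ and $S_2=(s+\ep/4,s+\ep/2]\times[x-\sqrt\ep,x+\sqrt\ep]\subset S$. Put $X=D_{S_2}F$ and, for $\zeta_2\in S_2$,
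\[
 X_0(\zeta_2,k)=\sum_jc_{jk}\,\Theta^j(\zeta_2),\qquad\Theta^j(\zeta_2)=G(z-\zeta_2)\int_{S_1}G(\zeta_2-\zeta_1)\,W^j(\d\zeta_1).
\]
Let $\E_1$ be conditional expectation given the noise outside $S_1$. The Gaussian Poincar\'e inequality for Hilbert-valued functionals \cite{Pis} states that $\|X'-\E_1X'\|_p\le C_p\|D_{S_1}X'\|_p$ for $p\ge2$. With $X'=X-X_0$ and \eqref{second}, it gives
\[
 \|X-\E_1X-X_0\|_p\le C|\xi|\ep^{3/4}.
\]

Condition on the noise outside $S_1$, which fixes $\E_1X$ and the $c_{jk}$. For some $k$, $X_0(\cdot,k)$ has the law of $\theta\,\Theta^1$ with $\theta\ge a_2/\sqrt m$. By scaling, $\ep^{-1/2}\Theta^1$ is isometric in law to a Gaussian element of a Hilbert space that does not depend on $\ep$ or $z$. Its covariance has infinite rank. Indeed, if $h\in L^2(S_1)$ depends on the space variable only and $G*h=0$ on $S_2$, then $h=0$, by analyticity in space and the Fourier transform. Projecting onto $n$ eigenvectors, we see that this Gaussian element lies in any given ball of radius $\varrho$ with probability at most $C_n\varrho^n$. Hence $|\E_1X+X_0|\ge\Gamma^{-1}\ep^{1/2}a_2$ outside a negligible event, and \eqref{twolower} follows.
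\medskip

\noindent{\it Step 2:} We claim that
\begin{equation}\label{nondeg}
 \{|u(z)-y|\le3\delta,\ |D_SF|\le2\Gamma^{11}\}\quad\text{is negligible}.
\end{equation}
Note that $\ep^{1/4}=\delta\Gamma^{-3}$. By \eqref{hyp} and \eqref{incr}, we may assume that $|u(z)-y_s|\le\delta$, hence that $|y_s-y|\le4\delta$. We also have
\[
 \delta^2|\xi|\le\Gamma^{20}\le\delta|\Pi_y\xi|+\delta^2|\xi| .
\]

Suppose that $|\Pi_y\xi|\ge\Gamma\delta|\xi|$. The nonzero singular values of $\sigma$ are bounded below on $K$, so $a_1\ge c|\Pi_y\xi|-C\delta|\xi|\ge c'|\Pi_y\xi|$. The first bound in \eqref{twolower} then gives $|D_SF|\ge c\Gamma^{-3}\delta|\Pi_y\xi|\ge c'\Gamma^{17}$.

In the opposite case, $\delta^2|\xi|\ge\Gamma^{19}/2$. By (H) and compactness, $\max(a_1,a_2)\ge c|\xi|$. One of the two bounds in \eqref{twolower} therefore gives $|D_SF|\ge c\Gamma^{-7}\delta^2|\xi|\ge c'\Gamma^{12}$. This proves \eqref{nondeg}.
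\medskip

\noindent{\it Step 3:} We integrate by parts in the noise on $S$, conditionally on the rest. Let $\psi$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Set
\[
 g=\Gamma^{-11}D_SF,\qquad V=\psi(|g|)\frac g{|g|^2},\qquad\Psi_0=\Phi\,\chi\Big(\frac{u(z)-y}\delta\Big)\psi(|g|/2).
\]
By \eqref{nondeg} and the Cauchy-Schwarz inequality, it suffices to bound $\E_w[\Psi_0\e^{\ii F}]$. Let $D_S^*$ be the adjoint of $D_S$, and define
\[
 \Psi_{n+1}=D_S^*(\Psi_nV)=\Psi_nD_S^*V-\langle D_S\Psi_n,V\rangle .
\]
By locality of $D$, every $\Psi_n$ vanishes a.s.\ on $\{|g|<1\}$. Off this event, $\langle V,D_SF\rangle=\Gamma^{11}$. Duality thus yields
\[
 \E_w[\Psi_0\e^{\ii F}]=(\ii\Gamma^{11})^{-n}\,\E_w[\Psi_n\e^{\ii F}].
\]

By Lemma \ref{l:der}(a), for $j\ge1$ we have $\|D_S^jg\|_p\le C\Gamma^{-11}|\xi|\delta^2\le C\Gamma^9$, and the derivatives $D_S^j$ of the factor $\chi$ are bounded in $L^p$. Both $V$ and $\psi(|g|/2)$ are functions of $g$ that are bounded together with all their derivatives. Their derivatives $D_S^j$ are therefore $O(\Gamma^{9j})$ in $L^p$. Meyer's inequality \cite[Proposition 1.5.7]{Nua} states that
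\[
 \|D_S^jD_S^*V'\|_p\le C\sum_{i\le j+1}\|D_S^iV'\|_p .
\]
With H\"older's inequality and induction, it gives $\|\Psi_n\|_2\le C\Gamma^{9n}\sum_{j\le q}\Gamma^{-j}\|D_S^j\Phi\|_q$ for some $q=q(n)$. Each integration by parts thus gains a factor $\Gamma^{-2}$, and the proposition follows. \qed

\subsection{A technical lemma}

It is known that $u(z)\in(\bD^\infty)^d$, with Sobolev norms of $U(z)$ bounded on $[0,t]\times\R$ for each $t$, and that for $\alpha_i=(\zeta_i,k_i)$,
\begin{equation}\label{Deq}
 D^n_{\alpha_1,\dots,\alpha_n}u(z)=\sum_{i=1}^nG(z-\zeta_i)\,D^{n-1}_{(\alpha_j)_{j\ne i}}[\sigma_{k_i}(u(\zeta_i))]+\int G(z-\zeta)\,D^n_{\alpha_1,\dots,\alpha_n}[\sigma(u(\zeta))]\,W(\d\zeta).
\end{equation}
See \cite{BP}, \cite[Proposition 4.1]{DKN09} and \cite[Section 3]{DP}. The proof by Picard iteration involves $w$ only through the bounded functions $\sigma(\bar w+\cdot)$ and their derivatives, so it covers our initial conditions.

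\begin{lemma}\label{l:der}
Let $z=(t,x)$, $0<\ep\le\min(t,2)$, $s=t-\ep$ and $p\ge2$. Restrict all Malliavin derivatives to the noise after time $s$.

(a) Let $\omega\equiv1$ or $\omega(x')=\e^{-|x'-x|/\sqrt\ep}$. For $n\ge1$ and $z'=(t',x')\in[s,t]\times\R$,
\[
 \|\omega^{\otimes n}D^nu(z')\|_p\le C\ep^{n/4}\omega(x'),
\]
where $\omega^{\otimes n}$ acts on the space variables of $\zeta_1,\dots,\zeta_n$, and $C$ does not depend on $w$.

(b) If \eqref{hyp} holds and $y_s=u(s,x)$, then, with $t_i$ the time of $\zeta_i$,
\begin{align}
 \|D_{\zeta,k}u(z)-G(z-\zeta)\sigma_k(y_s)\|_p&\le C\ep^{1/2},\label{first}\\
 \big\|1_{\{t_1<t_2\}}\big(D_{\zeta_1,j}D_{\zeta_2,k}u(z)-G(z-\zeta_2)G(\zeta_2-\zeta_1)V_{jk}(y_s)\big)\big\|_p&\le C\ep^{3/4}.\label{second}
\end{align}
The Hilbert norms are the $L^2$-norms in the variables of the derivatives.
\end{lemma}

\begin{proof}
We use repeatedly that
\begin{equation}\label{expw}
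 \int_\R G(r,x')^2\e^{2|x'|/\sqrt\ep}\,\d x'\le Cr^{-1/2}\qquad\text{for }0<r\le\ep .
\end{equation}

(a) Replace $\omega$ by $\max(\omega,\kappa)$, and let $\kappa\downarrow0$ at the end. Then $\omega\le1$, $\omega(x'')\le\omega(x')\e^{|x''-x'|/\sqrt\ep}$, and
\[
 f(t')=\sup_{x'}\omega(x')^{-2}\|\omega^{\otimes n}D^nu(t',x')\|_p^2
\]
is bounded. Assume the claim for all orders below $n$ and all $p$. By the chain rule and H\"older's inequality, $\|\omega^{\otimes(n-1)}D^{n-1}[\sigma(u(\zeta))]\|_p\le C\ep^{(n-1)/4}$. Likewise, $D^n[\sigma(u(\zeta))]$ equals $\nabla\sigma(u(\zeta))D^nu(\zeta)$ plus terms whose weighted norm is at most $C\ep^{n/4}$ times the value of $\omega$ at $\zeta$. Apply the inequalities of Burkholder and Minkowski in \eqref{Deq}. Using \eqref{expw}, we get
\[
 f(t')\le C\ep^{n/2}+C\int_s^{t'}(t'-r)^{-1/2}f(r)\,\d r .
\]
Gronwall's lemma completes the induction. With $\omega\equiv1$, it also follows that the stochastic integral in \eqref{Deq} has norm at most $C\ep^{(n+1)/4}$.

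(b) By \eqref{hyp} and \eqref{incr}, $\|u(z')-y_s\|_p\le C\ep^{1/4}\e^{|x'-x|/\sqrt\ep}$ on $[s,t]\times\R$. Equation \eqref{Deq} with $n=1$ and \eqref{expw} give
\[
 \|D_{\zeta,k}u(z')-G(z'-\zeta)\sigma_k(y_s)\|_p\le C\ep^{1/2}\e^{|x'-x|/\sqrt\ep},
\]
which contains \eqref{first}. For $n=2$ and $t_1<t_2$, adaptedness reduces the sum in \eqref{Deq} to $G(z-\zeta_2)\nabla\sigma_k(u(\zeta_2))D_{\zeta_1,j}u(\zeta_2)$. Insert the last two estimates at $z'=\zeta_2$ and use \eqref{expw} again. This gives \eqref{second}.
\end{proof}

\section{Proof of Theorem \ref{t:sets}}\label{s:sets}

The covering and second moment arguments follow the scheme of \cite{DKN07}; the two lemmas supply the anisotropic estimates. Fix $\kappa\in(0,1/2)$. Constants may depend on $\kappa$, and an event is now \emph{negligible} if its probability is $O(\delta^N)$ for every $N$. The bound on $p_z$ gives
\begin{equation}\label{one}
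 \P\{u(z)\in B(y,\delta)\}\le C\delta^Q\qquad(z\in I\times J,\ y\in K,\ \delta\le1).
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{l:osc}
Let $z\in I\times J$, $y\in K$ and $R=\{z'\in I\times J:\|z'-z\|\le\delta^2\}$. The event that $u(R)$ meets $B(y,2\delta)$ and is not contained in $B(y,\delta^{1-\kappa})$ is negligible, uniformly in $z$ and $y$.
\end{lemma}

\begin{proof}
Fix $z',z''\in R$ and let $H(\zeta)=G(z''-\zeta)-G(z'-\zeta)$. The increment of $\bar u_0$ is $O(\delta^2)$. By \eqref{incr}, $|u(z'')-u(z')|\le\delta^{1-\kappa/2}$ outside a negligible event.

Since $\Pi_y^\perp\sigma(y)=0$, we have $|\Pi_y^\perp\sigma(a)|\le C\min(|a-y|,1)$. So $\Pi_y^\perp(U(z'')-U(z'))$ is the terminal value of a martingale whose quadratic variation is at most
\[
 C\delta^2|u(z')-y|^2+C\mathcal R,\qquad\mathcal R=\int H(\zeta)^2\min(|u(\zeta)-u(z')|^2,1)\,\d\zeta .
\]
By \eqref{incr} and \eqref{G2},
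\[
 \|\mathcal R\|_p\le C\int H(\zeta)^2\min(\|\zeta-z'\|,1)\,\d\zeta\le C\delta^4\log(2/\delta).
\]
On $\{|u(z')-y|\le5\delta\}$, the quadratic variation is thus at most $\delta^{4-\kappa}$ outside a negligible event. By the exponential martingale inequality, we then have $|\Pi_y^\perp(U(z'')-U(z'))|\le\delta^{2-\kappa}$ outside another negligible event.

Take a union bound over all pairs in a $\delta^{12}$-net of $R$, which has polynomially many points. On $\{Z\le1/\delta\}$, \eqref{kolm} shows that moving a point to the net changes $u$ by $O(\delta^2)$. The lemma follows.
\end{proof}

Cover $I\times J$ by $C\delta^{-6}$ sets $R$ as in the lemma. By \eqref{one}, for $y\in K$ and small $\delta$,
\[
 \P\{u(I\times J)\cap B(y,\delta)\ne\emptyset\}\le C\delta^{(1-\kappa)Q-6}.
\]
Choose $\kappa$ with $\kappa Q\le\eta$ and sum over a covering of $A$. This proves the upper bound.

\subsection{A two-point estimate}

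\begin{lemma}\label{l:two}
There are $\delta_0>0$ and $C$ such that the following holds. Let $y,y'\in K$, $\gamma>0$, let $z,z'\in I\times J$ be distinct, and suppose that $\delta:=\max(\gamma,\|z-z'\|^{1/2})\le\delta_0$. Then
\[
 \P\{u(z)\in B(y,\gamma),\ u(z')\in B(y',\gamma)\}\le C\gamma^{2Q}\Big(1+\delta^{-Q-2d\kappa}\,1_{\{\rho(y,y')\le C\delta^{1-\kappa}\}}\Big).
\]
\end{lemma}

\begin{proof}
{\it Step 1:} We first show that for every $N$,
\begin{equation}\label{coarse}
 \mathcal P:=\P\{u(z)\in B(y,2\delta),\ u(z')\in B(y',2\delta)\}\le C\delta^Q\,1_{\{\rho(y,y')\le C\delta^{1-\kappa}\}}+C\delta^N .
\end{equation}
By \eqref{one} and Lemma \ref{l:osc}, it is enough to check that $\rho(y,y')\le C\delta^{1-\kappa}$ whenever $B(y,\delta^{1-\kappa})$ meets $B(y',2\delta)$. In that case $|y-y'|\le C\delta^{1-\kappa}$. The pseudo-inverse $\sigma^+$ is bounded on $K$, so
\[
 \Pi_y^\perp\Pi_{y'}=\Pi_y^\perp(\sigma(y')-\sigma(y))\sigma(y')^+=O(|y-y'|).
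\]
A common point $a$ of the two balls therefore satisfies $|\Pi_y^\perp(a-y')|\le C\delta^{2-\kappa}$ and $|\Pi_y^\perp(a-y)|\le\delta^{2-2\kappa}$. This proves \eqref{coarse}, and with it the lemma when $\delta=\gamma$. From now on, $\delta^2=\|z-z'\|$.
\medskip

\noindent{\it Step 2:} Let $\Lambda=\Lambda_{y,\delta}$, $\Lambda'=\Lambda_{y',\delta}$ and
\[
 \Phi=\chi\Big(\frac{u(z)-y}\delta\Big)\e^{\ii\xi\cdot u(z)},\qquad\Phi'=\chi\Big(\frac{u(z')-y'}\delta\Big)\e^{\ii\xi'\cdot u(z')}.
\]
We claim that for every $N$,
\begin{equation}\label{decay}
 |\E[\Phi\Phi']|\le C\max(|\Lambda\xi|,|\Lambda'\xi'|)^{-N}\qquad\text{if this maximum is at least }\delta^{-\kappa}.
\end{equation}
By symmetry we may take $t\le t'$. Let $\Gamma,\ep,S$ and $\Gamma',\ep',S'$ be the quantities that Proposition \ref{p:fourier} attaches to $(y,\delta,\xi,z)$ and to $(y',\delta,\xi',z')$.

Suppose first that $|\Lambda'\xi'|\le\Gamma$. Apply Lemma \ref{l:der} at $z'$ with $s=t'-2\delta^4$, which precedes $S$. For $j\ge2$ it gives $\|\xi'\cdot D_S^ju(z')\|_p\le C\delta^2|\xi'|\le C\Gamma$. The derivatives of $\Phi'$ vanish unless $|u(z')-y'|\le3\delta$, and on this event
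\[
 |\sigma(u(s,x'))^{\mathrm T}\xi'|\le C|\Pi_{y'}\xi'|+C|\xi'|\big(\delta+|u(s,x')-u(z')|\big).
\]
By \eqref{first}, the $L^p$-norm of $\xi'\cdot D_Su(z')$ on this event is at most $C(\delta|\Pi_{y'}\xi'|+\delta^2|\xi'|)\le C\Gamma$. The derivatives of the factor $\chi$ are bounded in $L^p$. Hence $\|D_S^j\Phi'\|_p\le C\Gamma^j$, and Proposition \ref{p:fourier} at $z$, with weight $\Phi'$, gives \eqref{decay}.

Suppose now that $|\Lambda'\xi'|>\Gamma$. Then $|\Lambda\xi|$, $\delta^{-1}$ and $|\xi|$ are bounded by fixed powers of $\Gamma'$. If $t\le t'-\ep'$, then $D_{S'}\Phi=0$. Otherwise $t'-t<\delta^4$, so $|x-x'|=\delta^2$, and the weighted bound of Lemma \ref{l:der}(a) gives
\[
 \|D^j_{S'}u(z)\|_p\le C\e^{-\delta^2/\sqrt{\ep'}}=C\e^{-(\Gamma')^6}.
\]
In both cases $\|D_{S'}^j\Phi\|_p\le C$. Proposition \ref{p:fourier} at $z'$, with weight $\Phi$, gives \eqref{decay}.
\medskip

\noindent{\it Step 3:} Let $\nu$ be the law of $(\Lambda^{-1}(u(z)-y),(\Lambda')^{-1}(u(z')-y'))$, weighted by the two factors $\chi$. By \eqref{decay}, $\nu$ has a continuous density $f$. Take a Schwartz function $\varphi$ on $\R^{2d}$ whose Fourier transform is $1$ on the ball of radius $2$, and set $\varphi_\delta=\delta^{-2d\kappa}\varphi(\delta^{-\kappa}\,\cdot)$. Then \eqref{decay} gives $\sup|f-\nu*\varphi_\delta|\le C\delta^N$.

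Moreover, $|\varphi_\delta|\le C\delta^{-2d\kappa}$ everywhere and $|\varphi_\delta|\le C\delta^N$ outside the unit ball. On the image of $B(y,\delta)\times B(y',\delta)$ we therefore have $f\le C\delta^{-2d\kappa}\mathcal P+C\delta^N$, and both factors $\chi$ equal $1$ there. The image of $B(y,\gamma)\times B(y',\gamma)$ has volume $C(\gamma/\delta)^{2Q}$. Together with \eqref{coarse}, this proves the lemma.
\end{proof}

\subsection{The lower bound}

Let $\beta=\max(Q-6+\eta,0)$ and choose $\kappa$ so that $Q+2d\kappa-(1-\kappa)\beta<6$. Fix a rectangle $R\subset I\times J$ of positive area and of $\|\cdot\|$-diameter at most $\delta_0^2$. For a probability measure $\mu$ on $A$, let $\mathcal I(\mu)=\iint\rho^{-\beta}\,\d\mu\,\d\mu$, which is $1$ if $\beta=0$, and set
\[
 L_\gamma=\gamma^{-Q}\int_R\int1_{\{u(z)\in B(y,\gamma)\}}\,\mu(\d y)\,\d z .
\]
The function $y\mapsto\int_Rp_z(y)\,\d z$ is continuous, and it is positive by Proposition \ref{p:lower}(b). So $\E[L_\gamma]\ge c$ for small $\gamma$.

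The indicator in Lemma \ref{l:two} is at most $C\delta^{(1-\kappa)\beta}\rho(y,y')^{-\beta}$. Also, $\|\zeta\|^{-a/2}$ is locally integrable for $a<6$, and $\mathcal I(\mu)\ge c$. Hence $\E[L_\gamma^2]\le C\mathcal I(\mu)$, and the Cauchy-Schwarz inequality gives $\P\{L_\gamma>0\}\ge c/\mathcal I(\mu)$. On $\{L_\gamma>0\}$, the compact set $u(R)$ is within distance $2\gamma$ of $A$. Let $\gamma\downarrow0$ and optimize over $\mu$. \qed

\section{Proof of Proposition \ref{p:lower}}\label{s:lower}

Write $\Pi=\Pi_y$, $e_0=(1,0)$, and let $v(z)=\int G(z-\zeta)W(\d\zeta)$ be the $\R^m$-valued solution of the linear equation.

\subsection{The main arguments}

(a) We approximate the rescaled equation by a triangular one, in the spirit of \cite{RS}. Put $f(t,x)=\delta^{-1}(\bar w(\delta^4t,\delta^2x)-y)$. This is the heat flow of a function $f(0,\cdot)$ that is bounded in $L^2(\e^{-|x|}\d x)$, by \eqref{good}. The Cauchy-Schwarz inequality gives
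\begin{equation}\label{fbound}
 |f(t,x)|\le Ct^{-1/4}\e^{|x|/2}\quad(0<t\le1),\qquad|\partial_tf|+|\partial_xf|\le C\e^{|x|/2}\quad(1/2\le t\le1).
\end{equation}
The second bound implies \eqref{hyp} at $z=(\delta^4,0)$ for all $\ep\le\delta^4/2$, with a constant depending only on $M$. Let $X=\Lambda_{y,\delta}^{-1}(u(z)-y)$. By Proposition \ref{p:fourier} with $\Phi=1$, the law of $X$ has a density on the unit ball that is bounded and Lipschitz, uniformly in $\delta$ and $w$. Since $\det\Lambda_{y,\delta}=\delta^{Q(y)}$, we must bound the value of this density at $0$ from below.

Suppose that this value tends to $0$ along a sequence of pairs $(\delta,w)$ with $\delta\to0$. Pass to a subsequence along which $f(0,\cdot)$ converges weakly and the bounded vector $\Lambda_{y,\delta}^{-1}(\bar w(z)-y)$ converges to some $a$. Then $f$ converges pointwise for $t>0$, to a limit $f_\infty$.

The field $\hat u(t,x)=\delta^{-1}(u(\delta^4t,\delta^2x)-y)$ solves
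\[
 \hat u(\zeta)=f(\zeta)+\int G(\zeta-\zeta')\sigma(y+\delta\hat u(\zeta'))\,W(\d\zeta')
\]
for a rescaled white noise, which we may take to be the same for all $\delta$. In these variables,
\[
 \Lambda_{y,\delta}^{-1}U(z)=\int G(e_0-\zeta)\big[\Pi\sigma(y+\delta\hat u(\zeta))+\delta^{-1}\Pi^\perp\sigma(y+\delta\hat u(\zeta))\big]\,W(\d\zeta).
\]
Since $\|\hat u(\zeta)\|_p\le|f(\zeta)|+C$, dominated convergence gives $\hat u(\zeta)\to f_\infty(\zeta)+\sigma(y)v(\zeta)$ in every $L^p$. The bracket has $L^2$-norm at most $C(1+|f(\zeta)|)$. By \eqref{fbound} and dominated convergence again, $X\to a+\hat X$ in $L^2$, where
\begin{equation}\label{Xhat}
 \hat X=\sigma(y)v(e_0)+\sum_k\int G(e_0-\zeta)\Big[\varphi_k(\zeta)+\sum_j\Pi^\perp V_{jk}(y)\,v^j(\zeta)\Big]W^k(\d\zeta)
\end{equation}
and $\varphi_k=\Pi^\perp\nabla\sigma_k(y)f_\infty$. By the Arzel\`a-Ascoli theorem, $a+\hat X$ has a continuous density on the unit ball that vanishes at $0$. This contradicts Lemma \ref{l:model} below.
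\medskip

(b) Let $z=(t,x)$. If $\delta\le1$ and $\int\e^{-|x'|}|w(x')-y|^2\,\d x'\le\delta^6$, then \eqref{good} holds with an absolute constant $M$. Choose $\delta\le\min(\delta_0,1)$ with $\delta^4<t$. By Lemma \ref{l:steer} below and translation in space, $w=u(t-\delta^4,x+\cdot)$ satisfies this condition with positive probability. Part (a), the Markov property and Fatou's lemma give $p_z(y)>0$. \qed

\subsection{Two technical lemmas}

A deterministic shift of the noise acts along the range of $\sigma$. To move in the directions $V_{jk}$, we use adapted shifts that are correlated with the noise, as in proofs of support theorems \cite{BMS}. For $\lambda\ge1$ and $\zeta=(s,x)$, let
\[
 Y(\zeta)=\sqrt\lambda\int\e^{-\lambda(s-s')}G(\zeta-\zeta')\,W(\d\zeta')\in\R^m,\qquad\zeta'=(s',x').
\]
A direct computation and Young's inequality give, for deterministic $g$,
\begin{equation}\label{Y}
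 \|Y(\zeta)\|_p\le C\lambda^{1/4},\qquad\Big\|\int g(\zeta)Y^j(\zeta)\,\d\zeta\Big\|_2\le\lambda^{-1/2}\|g\|_{L^2}.
\end{equation}
The kernel $k_\lambda(s,x)=\sqrt\lambda\,\e^{-\lambda s}G(s,x)^2$ has total mass $1/2$ and concentrates at the origin as $\lambda\to\infty$.

We use Girsanov's theorem in the following form, obtained by stopping. Let $h$ be adapted with $\int|h|^2<\infty$ a.s., and let $\mathcal E(h)=\exp(-\int h\,\d W-\frac12\int|h|^2)$. Then $\E[\Psi(\dot W+h)\,\mathcal E(h)]\le\E[\Psi(\dot W)]$ for nonnegative functionals $\Psi$. The first lemma adapts Bismut's method for positivity of densities \cite{Bis,BL}.

\begin{lemma}\label{l:model}
Let $\hat X$ be given by \eqref{Xhat}, where the $\varphi_k$ take values in the range of $\Pi^\perp$ and $G(e_0-\cdot)\varphi_k\in L^2$. Then $\liminf_{\gamma\downarrow0}\gamma^{-d}\,\P\{|\hat X-a|\le\gamma\}>0$ for every $a\in\R^d$.
\end{lemma}

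\begin{proof}
Let $\phi$ be the indicator of $[1/4,1/2]\times[0,1]$, let $g=G(e_0-\cdot)\phi$ and $g_0=\int g$. By (H), there are linear forms $b_k,b_{jk}$ on $\R^d$ such that
\[
 g_0\sum_kb_k(\Pi\theta)\sigma_k(y)=\Pi\theta,\qquad\frac{g_0}2\sum_{j,k}b_{jk}(\Pi^\perp\theta)\,\Pi^\perp V_{jk}(y)=\Pi^\perp\theta\qquad(\theta\in\R^d).
\]
Put $h_\theta^k=\phi\,[\,b_k(\Pi\theta)+\sum_jb_{jk}(\Pi^\perp\theta)Y^j\,]$. Let $\hat X_\theta$ be obtained from \eqref{Xhat} by replacing $\dot W$ with $\dot W+h_\theta$, and $v$ with $v+G*h_\theta$. It is a polynomial of degree at most two in $\theta$.

We let $\lambda\to\infty$ in the coefficients that contain $Y$. By \eqref{Y}, $G*(\phi Y)(\zeta)$ is $O(\lambda^{-1/2})$ in $L^2$, uniformly for times up to $1$. Therefore $\int g\,(G*(\phi Y^i))\,Y^j$ is $O(\lambda^{-1/4})$ in $L^1$. All the other terms containing $Y$ tend to $0$ by \eqref{Y} and the It\^o isometry, with the exception of $\int g\,v^iY^j$.

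The mean of $\int g\,v^iY^j$ tends to $\frac12g_01_{\{i=j\}}$, because $k_\lambda$ has mass $1/2$. Young's inequality, applied to the kernel of its second chaos component, bounds its variance by
\[
 2\lambda^{-1}\iint g(\zeta)^2G(\zeta-\zeta_1)^2\,\d\zeta\,\d\zeta_1\le C/\lambda .
\]
Hence the coefficients of $\hat X_\theta$ converge in probability to those of
\[
 \theta\mapsto\hat X+\theta+P(\Pi\theta),
\]
where $P$ is a random polynomial with values in the range of $\Pi^\perp$. This map is a diffeomorphism of $\R^d$. By the inverse function theorem, we can fix $\lambda$ so that, with positive probability, $\hat X_{\theta_0}=a$ for some $\theta_0$.

Let $\pi$ be the standard Gaussian density on $\R^d$. Girsanov's theorem gives
\[
 \gamma^{-d}\,\P\{|\hat X-a|\le\gamma\}\ge\E\Big[\gamma^{-d}\int1_{\{|\hat X_\theta-a|\le\gamma\}}\,\mathcal E(h_\theta)\,\pi(\theta)\,\d\theta\Big].
\]
The map $\theta\mapsto\hat X_\theta$ is locally Lipschitz, and $\mathcal E(h_\theta)$ is positive and continuous in $\theta$. When $\theta_0$ exists, the expression inside the expectation therefore has a positive lower limit. Fatou's lemma concludes the proof.
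\end{proof}

\begin{lemma}\label{l:steer}
For all $t>0$, $y\in\R^d$ and $\kappa>0$, we have $\P\{\int\e^{-|x|}|u(t,x)-y|^2\,\d x<\kappa\}>0$.
\end{lemma}

\begin{proof}
{\it Step 1:} Add the drift $-\theta(u-y)$ to \eqref{she}. The mild form with kernel $\e^{-\theta t}G$ shows that the solution at $(t,x)$ is within $C(\e^{-\theta t}+\theta^{-1/4})$ of $y$ in $L^2(\Omega)$. Fix a large $\theta$, and cut the drift off smoothly where $|x|$ or $|u|$ exceeds $L$. The truncated drifts can be taken uniformly Lipschitz, so by Gronwall's lemma the solutions converge in $L^2(\Omega\times\R,\P\otimes\e^{-|x|}\d x)$ as $L\to\infty$. We thus obtain smooth compactly supported functions $\phi$ and $b$ such that the solution $u^b$ with drift $\phi(x)b(u)$ satisfies
\begin{equation}\label{ub}
 \E\int\e^{-|x|}|u^b(t,x)-y|^2\,\d x<\kappa .
\end{equation}

By (H), $b=\sum_kb_k\sigma_k+\frac12\sum_{j,k}b_{jk}V_{jk}$ with smooth compactly supported coefficients. Set
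\[
 F_j=\sum_kb_{jk}\sigma_k\quad(1\le j\le m),\qquad F_0=b-\frac12\sum_j\nabla F_j\,\sigma_j .
\]
Then $F_0$ is also a combination of the $\sigma_k$ with smooth compactly supported coefficients. Let $u^\lambda$ solve \eqref{she} with the additional drift $\phi\,[F_0(u^\lambda)+\sum_jF_j(u^\lambda)Y^j]$. It exists by localization, as $Y$ is continuous. This drift is $\sigma(u^\lambda)h$ for an adapted square-integrable $h$. So the law of $u^\lambda$ on $[0,t]\times\R$ is absolutely continuous with respect to that of $u$, and it suffices to prove \eqref{ub} for some $u^\lambda$. By Gronwall's lemma, this will follow from
\begin{equation}\label{avg}
 \sup_{z\in[0,t]\times\R}\Big\|G*\Big(\phi\Big[F_j(u^\lambda)Y^j-\frac12(\nabla F_j\,\sigma_j)(u^\lambda)\Big]\Big)(z)\Big\|_2\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}

\noindent{\it Step 2:} Let $\tau=\lambda^{-3/4}$. For $\zeta=(s,x)$, put $s^-=\max(s-\tau,0)$ and
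\[
 \Xi(\zeta)=\E[F_j(u^\lambda(\zeta))Y^j(\zeta)\mid\FF_{s^-}].
\]
The variables $F_j(u^\lambda)Y^j-\Xi$ are $O(\lambda^{1/4})$ in $L^2$, and they are orthogonal at times more than $\tau$ apart. Their contribution to \eqref{avg} is therefore $O(\lambda^{1/4}\tau^{1/2})=O(\lambda^{-1/8})$.

Let $u^-$ be the value at $\zeta$ of the heat flow started from $u^\lambda(s^-,\cdot)$. It is $\FF_{s^-}$-measurable. The difference $u^\lambda(\zeta)-u^-$ is a stochastic integral over $(s^-,s]\times\R$, of size $O(\tau^{1/4})$, plus a drift term of size $O(\lambda^{1/4}\tau)$, in every $L^p$. The part of $Y(\zeta)$ due to the noise before $s^-$ is $O(\lambda^{1/4}\e^{-\lambda\tau})$. Expand $F_j$ to first order at $u^-$ and use the It\^o isometry. In $L^2$, this gives
\begin{equation}\label{Xi}
 \Xi(\zeta)=\nabla F_j(u^-)\int_{(s^-,s]\times\R}k_\lambda(\zeta-\zeta')\,\E[\sigma_j(u^\lambda(\zeta'))\mid\FF_{s^-}]\,\d\zeta'+O(\lambda^{-1/8}).
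\end{equation}
In particular, $\Xi$ is bounded in $L^2$. The mild equation for $u^\lambda$ now shows that for $s>0$ and $\zeta'$ near $\zeta$,
\[
 \|u^\lambda(\zeta)-u^\lambda(\zeta')\|_2\le C_s\|\zeta-\zeta'\|^{1/2}+C\lambda^{-1/8}.
\]
By \eqref{Xi} and the concentration of $k_\lambda$, $\|\Xi(\zeta)-\frac12(\nabla F_j\,\sigma_j)(u^\lambda(\zeta))\|_2$ tends to $0$ boundedly. Since $\phi$ has compact support, the Cauchy-Schwarz inequality and dominated convergence give \eqref{avg}.
\end{proof}

\section{Proof of Proposition \ref{p:scales}}\label{s:scales}

We prove exponential bounds at a fixed point $z\in I\times J$, strong enough to survive a union bound. Fix $j_0$ with $2\ell_{j_0}^2\le\min I$, and let $n>j_0$.

\subsection{Increments at all scales}

Let $A_j=\{\ell_{j+1}<\|\zeta\|\le\ell_j\}$ for $j_0\le j<2n$, and $A_{2n}=\{\|\zeta\|\le\ell_{2n}\}$.

\begin{lemma}\label{l:scales}
Let $\nu$ be a measure on $\{\|\zeta\|\le\ell_{j_0}\}$ with $\nu(A_j)\le C_0\ell_j^{-1}$ for $j_0\le j\le2n$. There are $c,C>0$, independent of $n$, $z$ and the choice of such a $\nu$, for which
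\[
 \E\exp\Big(c\int|u(z-\zeta)-u(z)|^2\,\nu(\d\zeta)\Big)\le\e^{Cn}.
\]
\end{lemma}

\begin{proof}
The function $\bar u_0$ contributes $O(1)$ to the integral, so we may replace $u$ by $U$. By Jensen's inequality, it suffices to prove that $\E\exp(c\sum_j|N_j|^2)\le\e^{Cn}$, uniformly over points $\zeta_j\in A_j$, where
\[
 N_j=\ell_j^{-1/2}(U(z-\zeta_j)-U(z))=\int H_j\,\sigma(u)\,\d W,\qquad H_j=\ell_j^{-1/2}\big(G(z-\zeta_j-\cdot)-G(z-\cdot)\big).
\]
Split the integral of $H_iH_j$ at distance $\varrho=(\ell_i\ell_j)^{1/2}$ from $z$. By \eqref{G2}, $|\langle H_i,H_j\rangle|\le C2^{-|i-j|/4}$. Since $\sigma$ is bounded, the martingale $\sum_jg_j\cdot N_j$ has quadratic variation at most $C\sum_j|g_j|^2$ for all $g_j\in\R^d$. Hence
\[
 \E\exp\Big(\sum_jg_j\cdot N_j\Big)\le\exp\Big(C\sum_j|g_j|^2\Big).
\]
As in \cite{HKZ}, integrate this over independent centered Gaussian vectors $g_j$ with covariance $2c\,\mathrm{Id}$. The left side becomes $\E\exp(c\sum_j|N_j|^2)$, and the right side is at most $\e^{Cn}$ when $c$ is small.
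\end{proof}

Let $\alpha_k'$ be defined like $\alpha_k$, with the integral restricted to $|x'|\le\ell_{j_0}$. The measure $\sum_{k=n+1}^{2n}\ell_k^{-2}\e^{-|x'|/\ell_k}\d x'$ on $\{0\}\times[-\ell_{j_0},\ell_{j_0}]$ satisfies the hypothesis of the lemma. Therefore
\begin{equation}\label{alpha}
 \E\exp\Big(c\sum_{k=n+1}^{2n}\alpha'_k(z)\Big)\le\e^{Cn}.
\end{equation}

\subsection{The transverse component}

Fix points $\zeta_k\in R_{n,k}$, $n<k\le2n$. By the mild form and the semigroup property,
\[
 \ell_k^{-1}\Pi_y^\perp\bar w_z(\zeta_k)=m_k+O(1),\qquad m_k=\int\psi_k(z-\zeta)\,\Pi_y^\perp\sigma(u(\zeta))\,W(\d\zeta).
\]
Here the term $O(1)$ comes from $\bar u_0$, and $\psi_k(\zeta)=\ell_k^{-1}(G(\zeta+\zeta_k)-G(\zeta))$ when $\zeta$ has positive time, with $\psi_k(\zeta)=0$ otherwise. By \eqref{G1} and the shape of $R_{n,k}$,
\[
 |\psi_k(\zeta)|\le\begin{cases}C\ell_k^{-1}\|\zeta\|^{-1}&\text{if }\|\zeta\|\le4\ell_k,\\[2pt]
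 C\ell_k\|\zeta\|^{-3}+Cn^{-1}\|\zeta\|^{-2}&\text{if }\|\zeta\|>4\ell_k.\end{cases}
\]
The factor $n^{-1}$ lets us sum the last term over the $n$ values of $k$, and we obtain
\[
 \sum_{k=n+1}^{2n}|\psi_k(\zeta)|\le C\Psi(\zeta),\qquad\Psi(\zeta)=\frac1{\|\zeta\|\max(\|\zeta\|,\ell_{2n})}.
\]

Let $\mathcal V=\int\Psi(z-\zeta)^2|\Pi_y^\perp\sigma(u(\zeta))|^2\,\d\zeta$, which does not depend on the $\zeta_k$. Every signed sum of the coordinates of the $m_k$ is a martingale with quadratic variation at most $C\mathcal V$. Summing the exponential supermartingale bound over the $2^{dn}$ choices of signs gives $\E\exp(\sum_k|m_k|-C\mathcal V)\le2^{dn}$. Now average over the $\zeta_k$. By Jensen's inequality,
\begin{equation}\label{beta}
 \E\exp\Big(\sum_{k=n+1}^{2n}\beta_{n,k}(z)-C\mathcal V\Big)\le\e^{Cn}.
\end{equation}

We have $\int_{A_j}\Psi^2\le C\ell_j^{-1}$ and $\int_{\|\zeta\|>\ell_{j_0}}\Psi^2\le C$. Recall also that $|\Pi_y^\perp\sigma(a)|\le C\min(|a-y|,1)$. On the event $\{|u(z)-y|^2\le\ell_{2n}\}$, it follows that
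\[
 \mathcal V\le C+C\int_{\|\zeta\|\le\ell_{j_0}}|u(z-\zeta)-u(z)|^2\,\Psi(\zeta)^2\,\d\zeta,
\]
and Lemma \ref{l:scales} applies to this integral. Combining this with \eqref{alpha}, \eqref{beta} and Markov's inequality, we find $M_1$ such that for all $n>j_0$ and $z\in I\times J$,
\begin{equation}\label{fixed}
 \P\Big\{|u(z)-y|^2\le\ell_{2n},\ \sum_{k=n+1}^{2n}\big(\alpha_k'(z)+\beta_{n,k}(z)\big)>M_1n\Big\}\le\e^{-48n}.
\end{equation}

\subsection{Passing to all visits}

Take an $\ell_{2n}^8$-net of $I\times J$ with at most $C2^{48n}$ points. By the Borel-Cantelli lemma, almost surely for all large $n$, the event in \eqref{fixed} occurs at no point of this net.

Suppose that $u(z)=y$, and let $\tilde z$ be a nearest point of the net. By \eqref{kolm},
\[
 |u(\tilde z)-y|\le CZ\ell_{2n}^2,\qquad|w_z(x')-w_{\tilde z}(x')|\le CZ\ell_{2n}^2(1+|x'|).
\]
For large $n$, uniformly in $z$, we thus have $|u(\tilde z)-y|^2\le\ell_{2n}$ and, for $n<k\le2n$,
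\[
 \alpha'_k(z)\le2\alpha'_k(\tilde z)+1,\qquad\beta_{n,k}(z)\le\beta_{n,k}(\tilde z)+1 .
\]
Finally, the growth bound in \eqref{kolm} gives $\alpha_k(z)\le\alpha_k'(z)+1$ for large $k$, uniformly in $z$. The proposition follows with $M=2M_1+3$. \qed

\end{document}
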